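# Summaries for Mean-Payoff Context-Free Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two-player games on the left-derivations of a context-free grammar with weighted terminals, where the payoff is the long-run average weight. These are the mean-payoff games on single-exit recursive programs. For general recursive programs, Chatterjee and Velner proved mean-payoff games undecidable, and their algorithms give up either the second player or unrestricted strategies. We keep both and show that the value of a context-free game can be computed to any precision. The algorithm also yields near-optimal strategies for both players and regular approximations of the winning regions. The value can be irrational even if all weights are 0 or 1. The method is a fixed-point analysis over procedure summaries that are functions on the integers. Its core is a proof that, up to an arbitrarily small error, both players have certificates that are affine outside a finite interval.

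## 1 Introduction

The aim of this work is to carry the summary-based synthesis of recursive programs over to quantitative specifications. Holík, Meyer, and Muskalla [10] model synthesis as a game on a context-free grammar. Each non-terminal belongs to one of two players, *prover* and *refuter*, and the owner of the leftmost non-terminal chooses the next rule. Their specifications are regular languages, so procedure summaries range over a finite domain. The standard quantitative specification is instead a *mean payoff*: every terminal has a weight, and prover maximizes the long-run average.

Chatterjee and Velner [6] studied mean-payoff games with recursion. Pushdown games with one player can be solved in polynomial time, whereas two-player games are undecidable. They become NP-complete for *modular* strategies, which cannot see the context in which a procedure was called.

| Arena | One player | Two players, modular | Two players, unrestricted |
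|---|---|---|---|
| Pushdown | PTIME [6] | NP-complete [6] | undecidable [6] |
| Context-free (single exit) | PTIME [6] | NP-complete [6] | |

To our knowledge, no algorithm was known for the remaining entry, not even an approximate one. We show that these games have computable values and that near-optimal strategies can be synthesized (Theorem 3).

#### Overview of Our Method

We read weights as changes of an energy level. The summary of a non-terminal maps each integer $t$ to the initial credit prover needs in order to keep the energy non-negative and to gain at least $t$ if the call returns. Summaries satisfy a system of equations that mirrors the grammar. The mean-payoff game reduces to the question of which components of the least solution are identically $\infty$.

Kleene iteration does not answer this question. Nor can the summaries be cut off at a bound on $t$, because refuter may accumulate debts on the stack that prover repays at a certain rate. We therefore search for certificates. Prover's certificates satisfy the equations up to a small error. Refuter's certificates are increased by every application of the equations.

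The proof has three parts. Certificates of both kinds can be made affine outside a finite interval. At every stage of the search, one of the players has a certificate. Finally, an infinite sequence of certificates for refuter can be recognized from a finite prefix.

#### Complexity and Limitations

The algorithm compares the value with every rational threshold that differs from it. We do not decide whether the value *equals* a given threshold. We also obtain no bound on the running time, since termination rests on a limit argument.

## 2 Mean-Payoff Games on Context-Free Grammars

A *weighted grammar* $G$ has finite sets $N$ of non-terminals and $\Sigma$ of terminals, weights $w:\Sigma\to\mathbb Q$, and finitely many rules $X\to a\gamma$ with $a\in\Sigma$ and $\gamma\in N^*$. Every non-terminal has a rule and is owned by prover or by refuter. In examples, a terminal $a$ inside $\gamma$ abbreviates a non-terminal whose only right-hand side is $a$.

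Terminals that have been derived do not restrict later moves, so we take the words in $N^*$ as *positions*. In position $X\beta$, the owner of $X$ picks a rule $X\to a\gamma$. The play emits $a$ and continues in $\gamma\beta$. It ends in the empty position $\varepsilon$. Strategies may depend on the entire history.

**Definition 1.** An infinite play emitting $a_1a_2\ldots$ has *payoff* $\liminf_n\frac1n\sum_{i\le n}w(a_i)$. A play ending in $\varepsilon$ has payoff $+\infty$. The *value* $\mathrm{val}(\alpha)$ is the supremum of the payoffs that prover can guarantee from $\alpha$.

A single-exit recursive game graph [3] is such a grammar with one non-terminal per node. A call corresponds to a rule $X_{\mathit{call}}\to aX_{\mathit{entry}}X_{\mathit{return}}$.

**Example 2.** Let the terminals $0,1$ have weights $0,1$. Refuter owns $X$ and prover owns $Y$ in
$$S\to 0XS,\qquad X\to 1X00\mid 0Y,\qquad Y\to 0Y1\mid 0 .$$
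In each round, refuter chooses a number $k$, then prover chooses $j$, and the play emits $0\,1^k\,0\,0^j\,0\,1^j\,0^{2k}$. A refuter who never stops concedes payoff 1, and a prover who never stops gets 0. We claim $\mathrm{val}(S)=\sqrt2-1$.

Subtracting $\sqrt2-1$ and rescaling turns the weights into $-1$ and $\sqrt2$. If prover answers $j=\lceil\sqrt2k\rceil+8$, a round has weight $(\sqrt2-1)(j-\sqrt2k)-3>0$, and its prefixes have weight at least $-12$. This gives the lower bound.

For the upper bound, refuter picks $k$ so large that earlier rounds are negligible. If $j\ge\sqrt2k$, the average after the block $0^j$ is at most $\frac{k}{k+j}+o(1)$. Otherwise, the average at the end of the round is $\frac{k+j}{3k+2j}+o(1)$. In either case it is at most $\sqrt2-1+o(1)$.

A modular strategy always picks the same rule for $Y$ and guarantees at most $1/3$. ◀

For $A\subseteq B\subseteq N$, let $W(A,B)=B^*\cup B^*AN^*$. Our main result is the following.

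**Theorem 3.** *Given $G$ and rationals $\lambda$ and $\eta>0$, one can compute sets $A\subseteq B\subseteq N$ and programs for two strategies such that*

1. *prover guarantees a payoff of at least $\lambda-\eta$ from every position in $W(A,B)$, and*
2. *refuter guarantees a payoff of at most $\lambda$ from every other position.*

*In particular, $\mathrm{val}(\alpha)$ can be computed to any precision.*

For the last claim, let $\lambda$ run through the multiples of $\eta$ from below $\min w$ to above $\max w+\eta$. If $\alpha$ lies in the last of the resulting regions, its value is $+\infty$. Otherwise, two consecutive thresholds enclose the value in an interval of length $2\eta$.

## 3 From Mean-Payoff Games to Fixed Points

From now on, weights are integers.

### 3.1 Domain

A *summary* is a non-decreasing function $u:\mathbb Z\to\mathbb R\cup\{\pm\infty\}$. We write $u(-\infty)$ for its infimum. Under the pointwise order, summaries form a complete lattice.

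For an *end* $e\in\{+1,-1\}$, a statement holds *near $e$* if it holds at $t=e\tau$ for all large $\tau$. A summary is *definable* if its finite values are rational and it is constant or affine near both ends. The constant may be infinite.

### 3.2 Operations

The choices of prover and refuter correspond to pointwise minimum and maximum. For $c\in\mathbb Z\cup\{\pm\infty\}$, the summary $\langle c\rangle$ is $-\infty$ for $t\le c$ and $+\infty$ for $t>c$. *Composition* is
$$(u;v)(t)=\inf_{s\in\mathbb Z}\ \max\big(u(s),\ v(t-s)-s\big).$$
Here prover promises to gain $s$ in the first part. This gain counts towards the credit for the second part.

For a number $k\ne0$ of sign $e$, call $1+1/|k|$ its *ratio*. We allow $k=-\infty$, with ratio 1. For $k,k'$ of sign $e$, let $k\otimes k'$ be the number of sign $e$ whose ratio is the product of their ratios.

**Lemma 4.** *Let $u,v$ be summaries.*

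1. *For real $h$, we have $(u;v)(t)\ge h$ iff $u(-\infty)\ge h$, or $v\equiv+\infty$, or some $s\in\mathbb Z$ satisfies $u(s+1)\ge h$ and $v(t-s)-s\ge h$. We call such an $s$ a cut.*
2. *Let $k,k'$ be finite and of sign $e$. If $u(e\tau)=k\tau+O(1)$ and $v(e\tau)=k'\tau+O(1)$ for $\tau\to\infty$, then $(u;v)(e\tau)=(k\otimes k')\tau+O(1)$.*

*Proof.* In the definition of $u;v$, the first term is non-decreasing in $s$ and the second is non-increasing. So $(u;v)(t)\ge h$ says that an upward-closed and a downward-closed set cover $\mathbb Z$. This gives (1).

For (2), take $s=t|k'|/(1+|k|+|k'|)+O(1)$. Both terms are then $(k\otimes k')\tau+O(1)$, and no other $s$ decreases both. ◀

### 3.3 System of Equations

A *system* is a finite set of variables with one equation each, of the form
$$X=\langle c\rangle,\qquad X=\min(Y,Z),\qquad X=\max(Y,Z),\qquad\text{or}\qquad X=Y;Z .$$
Larger expressions are split using auxiliary variables.

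The right-hand sides define an operator $F$ on vectors of summaries. It is monotonic, and it commutes with adding a real constant and with limits of decreasing sequences. Let $\sigma$ be the least solution of $\sigma=\max(0,F\sigma)$. By the Knaster–Tarski theorem, $\sigma\le u$ whenever $u\ge\max(0,Fu)$. Since $\lfloor\sigma\rfloor$ is also a solution, the finite entries of $\sigma$ are integers.

**Definition 5.** Let $d\in\mathbb R$. A vector $u$ is a *$d$-invariant* if $u\ge0$ and $Fu\le u+d$. A variable $X$ is *alive* in $u$ if $u_X\not\equiv+\infty$. A vector $\varphi$ is *$d$-increasing* if $\varphi_X(t)+d\le(F\varphi)_X(t)$ whenever $\varphi_X(t)$ is finite.

The finite entries of a definable vector have a common denominator. For such vectors and rational $d$, these properties are sentences of Presburger arithmetic and hence decidable. Sections 6 and 7 prove the following.

**Theorem 6.** *Given a system, one can compute a definable 3-invariant $u$ such that every variable alive in $\sigma$ is alive in $u$.*

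We apply the theorem to a system induced by $G$ and a region $W=W(A,B)$. The *mode* of a position is $+$ if it lies in $W$, and $-$ otherwise. The mode of $\gamma\beta$ depends only on $\gamma$ and the mode $m$ of $\beta$. We denote it by $\gamma*m$.

The system has variables $\Delta(X,m,f)$ for non-terminals $X$, and $\Gamma(\gamma,m,f)$ for suffixes $\gamma\in N^*$ of right-hand sides. The flag $f\in\{0,-\infty\}$ is a weight added upon return, so $f=-\infty$ forbids returning. We set
$$\Gamma(\varepsilon,m,f)=\langle f\rangle,$$
$$\Gamma(Y\gamma,m,f)=\min\big(\Delta(Y,\gamma*m,-\infty),\ \ \Delta(Y,\gamma*m,0);\Gamma(\gamma,m,f)\big).$$
If $X*m=+$, then $\Delta(X,m,f)=\langle+\infty\rangle$. Otherwise, $\Delta(X,m,f)$ combines the terms $\langle w(a)\rangle;\Gamma(\gamma,m,f)$ over all rules $X\to a\gamma$. It takes their minimum if prover owns $X$, and their maximum if refuter does.

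## 4 Semantics

The *local game* $(\gamma,m)$ is played from position $\gamma$. It stops with a *hit* in a position $\beta\neq\varepsilon$ with $\beta*m=+$, and with a *return* in $\varepsilon$.

Prover *meets* $(\gamma,m,f)$ with credit $c\in\mathbb N$ and gain $t$ if she can ensure two things. Every prefix of the play has weight at least $-c$. If the play returns, its weight plus $f$ is at least $t$.

**Lemma 7.** *If prover meets $(X,m,f)$ with some credit and gain, then $\Delta(X,m,f)$ is alive in $\sigma$.*

*Proof.* Let $g$ assign to each variable $\Delta$ or $\Gamma$ and each gain $t$ the least credit with which prover meets the corresponding triple, or $\infty$ if there is none. An auxiliary variable gets the maximum of 0 and its right-hand side. It suffices to show $g\ge Fg$, since then $\sigma\le g$.

This is clear for hits and for $\varepsilon$. After a rule $X\to a\gamma$, credit $c$ and gain $t$ turn into credit $c+w(a)$ and gain $t-w(a)$. This settles the equations for $\Delta$.

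Now take a strategy that meets $(Y\gamma,m,f)$ with credit $c$ and gain $t$. If no conforming play returns from $Y$, the strategy meets $(Y,\gamma*m,-\infty)$ with credit $c$. Otherwise, let $s\ge-c$ be the least weight at which a conforming play returns from $Y$. Then prover meets $(Y,\gamma*m,0)$ with credit $c$ and gain $s$. Continuing that play, she meets $(\gamma,m,f)$ with credit $c+s$ and gain $t-s$. ◀

**Lemma 8.** *There is a number $K$, computable from the rules of $G$ and independent of $w,A,B$, with the following property. If $\Delta(X,m,f)$ is alive in a definable 3-invariant $u$, then one can compute a strategy for prover in $(X,m)$ under which all infinite plays have payoff at least $-3K$. For $f=-\infty$, no conforming play returns.*

*Proof.* Prover evaluates the equations recursively along the play and keeps a virtual energy $E$. An *obligation* is a pair $(V,t)$ of a variable and an integer. She maintains that $E\ge u_V(t)$ when the obligation starts, and that $E$ has grown by at least $t$ if it ends. Initially, she picks a finite entry of $u$ for $\Delta(X,m,f)$.

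When $(V,t)$ starts, she adds 3 to $E$, so that $E\ge(Fu)_V(t)$. She then follows the equation for $V$.

- For a minimum, she continues with an argument $V'$ such that $E\ge u_{V'}(t)$. For a maximum, every choice of refuter has this property.
- For $Y;Z$, she picks $s$ with $E\ge u_Y(s)$ and $E+s\ge u_Z(t-s)$. Such an $s$ exists because the values of $u$ are discrete. She runs $(Y,s)$ and then $(Z,t-s)$.
- For $\langle c\rangle$, we must have $t\le c$. If $c$ is finite, she adds it to $E$ and the obligation ends. The case $c=+\infty$ is a hit, and $c=-\infty$ cannot occur.

In particular, obligations with flag $-\infty$ never end. Each derivation step gives rise to at most $K$ obligations, where $K$ is linear in the size of the rules. Since $E\ge u\ge0$ whenever an obligation starts, the first $n$ steps have weight at least $-3Kn-O(1)$. ◀

## 5 Winning Regions and Strategy Synthesis

We derive Theorem 3 from Theorem 6. Replace $w$ by $M(w-\lambda)$, where $M$ clears denominators and satisfies $3K/M\le\eta$. Prover now has to guarantee $-3K$, and refuter has to guarantee $0$.

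Start with $A=B=\emptyset$ and repeat the following until nothing changes. Compute the invariant $u$ of Theorem 6 for the system induced by $W(A,B)$. Add $X$ to $B$ if some variable $\Delta(X,m,f)$ is alive in $u$. Add $X$ also to $A$ if $\Delta(X,-,-\infty)$ is alive.

### 5.1 Strategy for Prover

Call a strategy *good* if its infinite plays have payoff at least $-3K$. We maintain a good strategy from every $X\in B$, and a good strategy without finite plays from every $X\in A$.

The payoff ignores finite prefixes. Playing these strategies one after the other is therefore good from all of $W(A,B)$, and it has no finite plays from $B^*AN^*$.

For a newly added $X$, prover follows Lemma 8 and switches to the earlier strategies after a hit. The position of the hit lies in $W(A,B)$, and for $m=-$ it lies in $B^*AN^*$. So the property is maintained, which proves Theorem 3(1).

### 5.2 Strategy for Refuter

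Let $W=W(A,B)$ be the final region.

**Lemma 9.** *From every $\alpha\notin W$, refuter can force a finite sequence of moves that has negative weight and stays outside $W$.*

*Proof.* Assume not. Reachability games are determined, so prover can keep the weight non-negative as long as $W$ has not been entered. The step that enters $W$ loses a bounded amount.

Write $\alpha=X_1\ldots X_i\beta$ with $X_1,\ldots,X_{i-1}\in B\setminus A$ and $X_i\notin B$. For $j<i$, the suffix behind $X_j$ has mode $-$.

Suppose a conforming play reaches $X_j\ldots X_i\beta$ without entering $W$, where $j<i$. If no conforming continuation returns from $X_j$ before entering $W$, prover meets $(X_j,-,-\infty)$. Lemma 7 and Theorem 6 then give $X_j\in A$, which is false.

Hence some conforming play reaches $X_i\beta$ without entering $W$. From there, prover meets $(X_i,m,0)$ with some credit $c$ and gain $-c$, where $m$ is the mode of $\beta$. This gives $X_i\in B$, a contradiction. ◀

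By König's lemma, refuter's strategy in Lemma 9 is a finite tree, so it can be found by search. Refuter applies the lemma repeatedly. The play is infinite because $\varepsilon\in W$, and infinitely many of its prefixes have negative weight. This proves Theorem 3(2).

## 6 Finite Representation of Certificates

**Proposition 10.** *Let $\varphi$ be $d$-increasing and $\zeta>0$. Assume that every $\varphi_X$ is $+\infty$ near $+1$ or satisfies $\limsup_{t\to\infty}\varphi_X(t)/t<\infty$. Then there is a definable $(d-\zeta)$-increasing $\psi$ such that*

1. *$\psi$ and $\varphi$ have the same infinite entries,*
2. *$\psi_X(t)\ge\varphi_X(t)-\zeta(|t|+1)$, and*
3. *near $+1$, each $\psi_X$ is constant or has slope strictly below $\limsup_{t\to\infty}\varphi_X(t)/t$.*

*Proof.* There are three steps. Each decreases $d$ by at most $\zeta/3$.

**Step 1: Removing sublinear tails.** For small $\xi>0$, put
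$$\varphi'_X(t)=\max\Big(\varphi_X(-\infty),\ \sup_{s\le t}\big(\varphi_X(s)-\xi|s|\big)\Big).$$
This is a summary between $\varphi_X-\xi|t|$ and $\varphi_X$. We show that $\varphi'$ is $(d-O(\xi))$-increasing, where the implicit constant depends only on $\varphi$ and $d$. Since $F\varphi'$ is non-decreasing in $t$, two inequalities suffice:

- (i) $(F\varphi')_X(t)\ge\varphi_X(t)-\xi|t|+d-O(\xi)$ if $\varphi_X(t)$ is finite;
- (ii) $(F\varphi')_X(t)\ge\varphi_X(-\infty)+d-O(\xi)$ if $\varphi_X(-\infty)$ is finite.

Both are immediate for constants, minima, and maxima. Let $X=Y;Z$, and write $u=\varphi_Y$ and $v=\varphi_Z$.

For (i), apply Lemma 4(1) with $h=\varphi_X(t)+d$. The first two alternatives carry over to $\varphi'$, so assume that they fail. Then the cuts form a non-empty interval. Moreover, there is a $C$, depending only on $u$ and $v$, with $u(-C),v(-C)<+\infty$ and $v(C)>-\infty$. Fix $t_0$ such that $h_0=\varphi_X(t_0)+d$ is finite.

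- For $t\le t_0$, the least cut is bounded from above, because $h\le h_0$.
- For $t>t_0$, every cut $s$ satisfies $t-s>-C$ or $s\le v(-C)-h_0$.
- If some cut lies below $-C$, then $h\le u(-C)$. Every $s\le\min(t-C,\,v(C)-u(-C))$ then satisfies $v(t-s)-s\ge h$.

So the least cut is at most $\max(t,0)+O(1)$, and the greatest is at least $\min(t,0)-O(1)$. Some cut $s$ therefore has $|s|,|t-s|\le|t|+O(1)$. Using it for $\varphi'$ gives (i).

For (ii), let $t\to-\infty$ in the inequality for $X$. This gives $\varphi_X(-\infty)+d\le\max(u(s),v(-\infty)-s)$ for all $s$. Apply Lemma 4(1) to $u$ and the constant summary $v(-\infty)\le\varphi'_Z$. A resulting cut does not depend on $t$, so using it for $\varphi'$ loses only $O(\xi)$.

Choose $\xi$ small, and below every positive value of $\limsup_{t\to\infty}\varphi_X(t)/t$. Near $+1$, each $\varphi'_X$ is then constant, or this upper limit has dropped by $\xi$ and is still positive. Near $-1$, each $\varphi'_X$ is constant, or it is finite and at most $-\xi|t|+O(1)$. We rename $\varphi'$ to $\varphi$ and adjust $d$.

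**Step 2: Replacing tails by lines.** Fix an end $e$. Call $X$ *open* if $\varphi_X$ is not constant near $e$, and let
$$k_X=\limsup_{\tau\to\infty}\varphi_X(e\tau)/\tau .$$
By Step 1, an open $X$ has $k_X\in(0,\infty)$ if $e=+1$, and $k_X\in[-\infty,0)$ if $e=-1$.

For every open $X$ we construct a line $\ell_X(e\tau)=\hat k_X\tau+\mu_X$, where $\hat k_X>k_X$ has sign $e$. Let $\chi\ge\varphi$ be obtained by replacing the open tails at both ends by these lines. Finitely many finite entries are raised to keep $\chi$ non-decreasing. Our goal is
$$\chi_X+d-\zeta/3\le(F\chi)_X\quad\text{near }e,\text{ for every open }X.\tag{$\ast$}$$

The equation of an open $X$ is of one of three kinds.

*Trivial equations.* Here $(F\varphi)_X=+\infty$ near $e$, or $e=-1$ and $(F\varphi)_X$ is bounded from below. This includes the constants. Then $(\ast)$ holds for all lines.

*Binary equations.* Here $X=Y;Z$ with $Y$ and $Z$ open. Applying Lemma 4(2) to affine upper bounds gives $k_X\le k_Y\otimes k_Z$. By the same lemma, $(\ast)$ holds if $\hat k_X<\hat k_Y\otimes\hat k_Z$.

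To achieve this, multiply the ratio of every $k_X$ by $q^{-e}$, where $q>1$ is close to 1. The factor enters the ratio on the left once and the ratio on the right twice, so all these inequalities become strict. We then perturb the slopes to rationals. The resulting $\hat k_X$ is a strictly increasing function of $k_X$. It exceeds $k_X$ and tends to $k_X$ as $q\to1$.

*Unary equations.* These are the remaining minima, maxima, and compositions. Consider such a composition $X=Y;Z$. As it is not trivial, neither argument is identically $+\infty$.

- For $e=+1$, an argument that is bounded from above would bound $(F\varphi)_X$ from above. This is impossible since $X$ is open.
- For $e=-1$, the function $(F\varphi)_X$ is unbounded from below and never $-\infty$. So neither argument is identically $-\infty$ or bounded from below.

Thus an argument that is not open equals $e\cdot\infty$ near $e$, but not everywhere. The other argument is open, as otherwise $(F\varphi)_X=e\cdot\infty$ near $e$. Let $b$ be the largest point where the non-open argument is below $+\infty$ (for $e=+1$) or equal to $-\infty$ (for $e=-1$). Near $e$, the best split evaluates this argument at $b$:
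$$(F\varphi)_X(t)=\varphi_Y(t-b)\ \text{ if $Y$ is open},\qquad(F\varphi)_X(t)=\varphi_Z(t-b)-b\ \text{ if $Z$ is open}.$$
The same formulas hold for $\chi$. So near $e$, every unary right-hand side is a minimum or maximum of terms $\varphi_V(t-b)-b'$ with fixed $b,b'$.

It remains to choose the offsets. Fix $\tau_0\ge1$ such that all open components are finite at $e\tau$ for $\tau\ge\tau_0$. Let $\xi'>0$ be small, in particular smaller than the gaps between distinct values $k_V$, and let $T$ be large. For open $X$ with $k_X=k$, define
$$p_k(\tau)=\begin{cases}(k-\xi')\tau+2\xi'\max(\tau-T,0)&\text{if $k$ is finite},\\ \hat k_X\,\tau&\text{if }k=-\infty,\end{cases}$$
$$\mu_X=\max_{\tau\ge\tau_0}\big(\varphi_X(e\tau)-p_k(\tau)\big).$$
The difference tends to $-\infty$, so the maximum is attained at some $\tau_X$. For finite $k$, both $\mu_X$ and $\tau_X$ tend to infinity with $T$, by the definition of $k_X$. For $k=-\infty$, they tend to infinity as $q\to1$.

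We may thus assume that the unary form of the equation is valid at $t=e\tau_X$. Take a term with $\varphi_X(t)+d\le\varphi_V(t-b)-b'$ at this point. There are three cases.

- Suppose $k_V<k_X$, or $\varphi_V=-\infty$ near $e$. Then $\varphi_V(t-b)-p_k(\tau_X)$ stays bounded from above while $\mu_X$ grows. So this case does not occur.
- Suppose $k_V>k_X$. Then $\chi_V(t-b)-\ell_X(t)\to+\infty$ near $e$.
- Otherwise, $V$ is open and $k_V=k$. Then
$$\mu_X+p_k(\tau_X)+d\le\mu_V+p_k(\tau_X-eb)-b'.$$
The slopes of $p_k$ differ from $\hat k_X$ by at most $\xi'+\hat k_X-k$ if $k$ is finite, and not at all if $k=-\infty$. For $\xi'$ and $q-1$ small, we get $\ell_X(t)+d-\zeta/3\le\ell_V(t-b)-b'$ for all $t$.

So every term that is large enough for $\varphi$ at the single point $e\tau_X$ is large enough for $\chi$ near $e$. This proves $(\ast)$.

**Step 3: Gluing.** Choose $M$ so large that $\chi-M$ exceeds $\varphi$ only on the parts of the open tails where $(\ast)$ holds. Let $\psi=\max(\varphi,\chi-M)$. Where $\psi=\varphi$, the required inequality follows from $F\psi\ge F\varphi$. Elsewhere it follows from $F\psi\ge F\chi-M$.

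Since $\hat k_X>k_X$, each open tail of $\psi$ is eventually a line. We round the offsets and the finitely many other values to nearby rationals, preserving their order. Properties (1) and (2) hold by construction. Property (3) holds for $q$ close to 1, because Step 1 lowered the upper limits by $\xi$. ◀

The corresponding statement for prover follows by duality.

**Corollary 11.** *Let $u$ be a $d$-invariant and $\zeta>0$. There is a definable $(d+\zeta)$-invariant $u'$ with the same infinite entries and with $u'_X(t)\le u_X(t)+\zeta|t|+O(1)$.*

*Proof.* The dual system swaps $\min$ and $\max$ and replaces $\langle c\rangle$ by $\langle-c\rangle$. Let $\varphi_X(t)=-u_X(1-t)$. The inequalities $u_Y(s)\le h$ and $u_Z(t-s)-s\le h$ say exactly that $-s$ is a cut for $(\varphi_Y;\varphi_Z)(1-t)\ge-h$. Hence $\varphi\le0$ is $(-d)$-increasing in the dual system.

Take $\psi$ from Proposition 10 and let $u'_X(t)=-\psi_X(1-t)$. We check the inequality at a finite entry of $X=Y;Z$, going through the alternatives of Lemma 4(1). Cuts translate back into splits. The case $\psi_Z\equiv+\infty$ does not occur. In the remaining case, $u'_Y\le h$ everywhere. Since $X$ is alive in $u$, so is $Z$, and every large $s$ is a suitable split.

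By property (3), $u'$ is bounded from below. Adding a constant makes it non-negative. ◀

## 7 The Algorithm

We now prove Theorem 6. A *profile* $\delta$ assigns an element of $\mathbb Z\cup\{\pm\infty\}$ to each variable. It is *sound* if $\sigma_X(t)=\infty$ for all $t>\delta_X$. The algorithm lowers a sound profile until it finds an invariant that is finite exactly for $t\le\delta_X$.

### 7.1 Displacements and Growth

The *displacement* of $X$ is $d_X=\sup\{t\mid\sigma_X(t)<\infty\}$. Let $n$ be the number of variables, let $c_{\max}\ge1$ bound the absolute values of the finite constants, and put $D=2^{n+1}c_{\max}$.

**Lemma 12.** *Every displacement is $+\infty$ or at most $D$.*

*Proof.* Pick $b=2^ic_{\max}$ with $0\le i\le n$ such that no displacement lies in $(b,2b]$. Assume that $I=\{X\mid 2b<d_X<\infty\}$ is non-empty. Let $u$ agree with $\sigma$, except that $u_X(d_X+1)=\sigma_X(d_X)+C$ for $X\in I$.

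For any fixed finite entry $\sigma_V(s)$ with $s>b$, we have $u_V(s+1)\le\sigma_V(s)+C$ once $C$ is large. Indeed, either $\sigma_V(s+1)$ is finite, or $s=d_V$ and $V\in I$.

A variable $X\in I$ is not a constant. The inequality $(F\sigma)_X(d_X)\le\sigma_X(d_X)$ is witnessed by one or two finite entries. For a minimum or maximum, they are taken at $d_X>b$, and we increase this point by one. For a composition, they are taken at $s$ and $d_X-s$. One of the two exceeds $b$, and we increase that one.

In each case we get $(Fu)_X(d_X+1)\le u_X(d_X+1)$ for large $C$. So $u\ge\max(0,Fu)$ and hence $\sigma\le u$, a contradiction. ◀

Fix a sound profile $\delta$ and let $\Omega=\{X\mid\delta_X=+\infty\}$. For affine functions, write $\ell\preceq\ell'$ if $\ell(t)\le\ell'(t)+1$ for all large $t$.

**Definition 13.** A *growth bound* consists of a set $I\subseteq\Omega$ and real lines $\ell_X(t)=k_Xt+\mu_X$ with $k_X>0$ for $X\in I$. Put $b_V=D$ for $V\in\Omega\setminus I$ and $b_V=\delta_V$ for $V\notin\Omega$. Every $X\in I$ has to satisfy the following.

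- If $X=\langle c\rangle$, then $c=+\infty$.
- If $X$ is a minimum, then some argument $V$ lies in $I$ and has $\ell_V\preceq\ell_X$. If $X$ is a maximum, both arguments do.
- If $X=Y;Z$, then one of the following holds:
  - $Y,Z\in I$ and $k_Y\otimes k_Z<k_X$;
  - $Y\in I$, $Z\notin I$, $b_Z$ is finite, and $\ell_Y(\cdot-b_Z)\preceq\ell_X$;
  - $Y\notin I$, $Z\in I$, $b_Y$ is finite, and $\ell_Z(\cdot-b_Y)-b_Y\preceq\ell_X$.

Let $\kappa_X$ be the infimum of $k_X$ over all growth bounds with $X\in I$, and $\infty$ if there is none.

These conditions are first-order over the real numbers. By Tarski's decision procedure, we can test whether $\kappa_X=\infty$ and compare $\kappa_X$ with rationals.

**Lemma 14.** *Let $\delta$ be sound.*

1. *If $\sigma_X$ is finite everywhere, then $\kappa_X<\infty$ and $\kappa_X\le\liminf_{t\to\infty}\sigma_X(t)/t$.*
2. *If $\kappa_X<\infty$ for all $X\in\Omega$, then there are a vector $\rho\ge0$ and a number $T$ such that:*
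   - *$\rho_X(t)$ is finite iff $t\le\delta_X$;*
   - *$\rho_X(t)=0$ for $t\le-T$, unless $\delta_X=-\infty$;*
   - *$F\rho\le\rho+1$ at all $t\ge T$;*
   - *$\limsup_{t\to\infty}\rho_X(t)/t\le\kappa_X$ for $X\in\Omega$.*

*Proof.* (1) Let $I$ be the set of variables with displacement $+\infty$. Apply Corollary 11 to the 0-invariant $\sigma$, with $\zeta\le1/2$, and call the result $u$. For $X\in I$, the summary $u_X$ is eventually a line with finite slope $k_X\le\liminf\sigma_X(t)/t+\zeta$. For $V\notin I$, the summary $u_V$ is $\infty$ beyond $b_V$, by soundness and Lemma 12.

Read $Fu\le u+1/2$ for large $t$. This yields the conditions of Definition 13 with $1/2$ to spare, with two exceptions. Slopes may be 0, and for positive $k_Y,k_Z$, Lemma 4(2) only gives $k_Y\otimes k_Z\le k_X$.

Multiply the ratios of all positive slopes by some $q>1$ close to 1, and replace the slope 0 by a tiny positive number. This preserves the order of the slopes and makes the inequalities for $\otimes$ strict. The spare $1/2$ absorbs the effect on the other conditions. Now let $\zeta\to0$.

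(2) Choose a sequence of growth bounds whose slopes approach every $\kappa_X$ and whose first $j_0\ge1$ members cover $\Omega$. The $j$-th bound defines a vector $\rho^j$. On its set $I$, this vector is $\max(\ell_X,0)$. For other variables $V$, it is 0 up to $b_V$ and $\infty$ beyond. By Definition 13 and Lemma 4(2), $F\rho^j\le\rho^j+1$ holds from some point $T_j$ on.

Let $\rho=\inf_j(\rho^j+C_j)$. Here $C_j=0$ for $j\le j_0$. For $j>j_0$, the constant $C_j$ exceeds all finite values of $\min_{i\le j_0}\rho^i$ at points $t\le T_j$.

At a point $t\ge\max_{j\le j_0}T_j$, only the indices with $t\ge T_j$ matter for the infimum. Each of them gives $F\rho\le F\rho^j+C_j\le\rho^j+C_j+1$ at $t$. The other properties are immediate for large $T$. ◀

### 7.2 Lowering a Profile

A *refutation* for $\delta$ is a definable 1-increasing vector $\psi$ with the following properties. It has at least one finite entry. It satisfies $\psi_X(t)=+\infty$ iff $t>\delta_X$. For $X\in\Omega$, the summary $\psi_X$ is constant near $+1$ or has a slope below $\kappa_X$ there.

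We use three rules.

- **(R1)** If $X\in\Omega$ and $\kappa_X=\infty$, set $\delta_X=D$.
- **(R2)** Given a refutation $\psi$, set $\delta_X=\sup\{t\mid\psi_X(t)=-\infty\}$ for all $X$.
- **(R3)** Suppose the current profile $\delta'$ arose from an earlier profile $\delta$ by one or more applications of (R2). Let $J=\{X\mid\delta'_X\ne\delta_X\}$. Let $L$ be the maximum of $c_{\max}$ and the finite values $|\delta_V|$ with $V\notin J$. If $\delta_X\le-2L$ for all $X\in J$, set $\delta'_X=-\infty$ for all $X\in J$.

**Lemma 15.** *The rules preserve soundness.*

*Proof.* For (R1), combine Lemma 14(1) and Lemma 12.

For (R2), assume that there are entries where both $\sigma$ and $\psi$ are finite. Let $m$ be the infimum of $\sigma-\psi$ over these entries. We claim $m>-\infty$. Indeed, $\sigma\ge0$, and the finite values of $\psi_X$ are bounded from above unless $X\in\Omega$ and $\psi_X$ has a positive slope below $\kappa_X$. In that case, $\sigma_X$ is eventually $\infty$ or, by Lemma 14(1), grows faster than $\psi_X$.

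By soundness of $\delta$, we have $\sigma\ge\psi+m$ everywhere. At the finite entries of $\psi$, it follows that
$$\sigma\ge F\sigma\ge F\psi+m\ge\psi+m+1 .$$
This contradicts the choice of $m$. So $\sigma=\infty$ wherever $\psi>-\infty$.

For (R3), let $\psi$ be one of the refutations used between $\delta$ and $\delta'$. Outside $J$ we have $\psi_V=\langle\delta_V\rangle$. For $j\ge0$, define $\psi^j_X(t)=\psi_X(t+j)$ for $X\in J$, and $\psi^j_V=\psi_V$ otherwise. Note that $\psi^j\ge\psi$.

We show that $\psi^j$ is 1-increasing. A finite entry $\psi_X(t)$ has $X\in J$ and $t\le-2L$. It suffices to prove $(F\psi^j)_X(t-j)\ge(F\psi)_X(t)$.

- Constants, arguments outside $J$, and compositions of two arguments outside $J$ have the same value at $t$ and at $t-j$. This settles these equations, and also minima and maxima.
- For $Y;Z$ with $Y\in J$, the split $s$ on the left is at least as large as the split $s+j$ on the right.
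- For $Y;Z$ with only $Z\in J$, the split $s$ has the same value on both sides.

So whenever lowering $\delta$ by $j$ on $J$ is sound, the shifted refutations show that lowering $\delta'$ by $j$ on $J$ is sound. Since $\delta'\le\delta-1$ on $J$, induction shows that $\delta$ may be lowered on $J$ by every $j$. ◀

### 7.3 Termination

**Algorithm 16.** Start with $\delta\equiv+\infty$ and repeat the following.

1. If (R1) or (R3) applies, apply it.
2. Otherwise, enumerate the definable vectors. On finding a 3-invariant that is finite exactly for $t\le\delta_X$, return it. On finding a refutation, stop the enumeration and apply (R2).

**Lemma 17.** *The enumeration in step 2 succeeds.*

*Proof.* Since (R1) does not apply, Lemma 14(2) provides $\rho$ and $T$. Let $P$ be the finite set of pairs $(X,t)$ with $|t|\le T$ and $t\le\delta_X$. For $M\in\mathbb N$, let $\theta^M$ be the least solution of
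$$\theta=\min\big(\rho+M,\ \max(\rho,\ F\theta-2)\big).$$
It lies between $\rho$ and $\rho+M$.

*Case 1: for some $M$, we have $\theta^M<\rho+M$ on all of $P$.* By monotonicity, the strict inequality also holds at the finite entries with $t<-T$. So $\theta^M\ge F\theta^M-2$ for all $t\le T$.

For $t>T$, we have $F\theta^M-2\le F\rho+M-2\le\rho+M$, which again gives $\theta^M\ge F\theta^M-2$. Thus $\theta^M$ is a 2-invariant. Corollary 11 turns it into a definable 3-invariant with the same infinite entries.

*Case 2: for every $M$, equality holds somewhere on $P$.* The vector $\theta^M+1$ is a pre-fixed point of the equation for $M+1$. Hence $\theta^M-M$ decreases with $M$. Let $\varphi\le\rho$ be its limit.

The limit is $+\infty$ exactly for $t>\delta_X$. Since $P$ is finite, one pair has equality for infinitely many $M$, and $\varphi$ is finite there.

At any finite entry of $\varphi$, we have $\theta^M>\rho$ for large $M$, and therefore $\theta^M\le F\theta^M-2$. Subtracting $M$ and passing to the limit shows that $\varphi$ is 2-increasing.

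Apply Proposition 10 with $\zeta=1$. Because $\varphi\le\rho$, the result is constant near $+1$ or has slope strictly below $\kappa_X$, for every $X\in\Omega$. So it is a refutation. ◀

*Proof of Theorem 6.* All tests in Algorithm 16 are decidable. The profile stays sound by Lemma 15, so a returned invariant has the required property.

Assume that the algorithm does not terminate. By Lemma 17, it applies infinitely many rules, each of which strictly lowers the profile. An entry can leave $+\infty$ or reach $-\infty$ only once. So from some point on, only (R2) is applied.

Let $J$ be the non-empty set of variables whose entries change infinitely often. These entries tend to $-\infty$, and the others are eventually constant. Hence the entries on $J$ are eventually at most $-2L$. Once each of them has changed again, (R3) applies, a contradiction. ◀

This completes the proof of Theorem 3.

## 8 Related Work

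The closest work is that of Chatterjee and Velner [6], discussed in the introduction. The arena and the use of summaries for synthesis come from Holík, Meyer, and Muskalla [10]. Letting one player announce the effect of a call, as in our composition, goes back to Walukiewicz [12]. On finite graphs, mean-payoff games have positional optimal strategies and rational values [8]. Example 2 shows that recursion changes this picture already with a single exit.

Abdulla et al. [1] prove that energy games on pushdown systems are undecidable, for both fixed and unknown initial credit. For one-counter arenas they decide the fixed-credit problem by enumerating semilinear certificates and checking them in Presburger arithmetic. We use the same kind of search. With a fixed credit, refuter's wins are witnessed by finite trees. We have to rule out all credits at once, which is the purpose of refutations and of rule (R3).

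Leroux, Sutre, and Totzke [11] decide coverability for one counter controlled by a grammar, a one-player problem. Summary functions, displacements, and ratios of non-terminals are their notions, and we adapt them to two players.

Our invariants are infinite versions of energy progress measures [5]. The alternative in Lemma 17 is modeled on the Collatz–Wielandt characterization of mean payoffs in finite games [2]. The test functions in Proposition 10 follow a standard idea from the theory of viscosity solutions [7].

Restricting to a single exit is also known to help for stochastic games. Etessami, Wojtczak, and Yannakakis [9] treat total payoffs with strictly positive rewards. Brázdil et al. [4] treat qualitative reachability, where regions of the shape $B^*AN^*$ appear. Neither work considers long-run averages, where gains and losses offset each other.
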